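\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\cC}{\mathcal{C}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Non-uniqueness and symmetries for the Nirenberg problem using minimisation on a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short pen-and-paper proof of a theorem that Platt obtained by verified numerics: the spherical harmonic $Y_{3,2}$ is the curvature of at least five conformal metrics on the sphere, one with tetrahedral symmetry and four whose symmetry group is exactly $S_3$.
The solutions are found by minimising the usual energy on convex cones defined by symmetries and one reflection inequality.
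Apart from textbook elliptic theory, the only input is Moser's inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a function $K$ on the unit sphere $S^2$, the \emph{Nirenberg problem} is to find a metric $e^{2u}g_{\text{round}}$ with Gauss curvature $K$.
With the convention $\Delta=\operatorname{div}\nabla$, this means solving
\begin{equation}\label{eq:pde}
1-\Delta u-Ke^{2u}=0.
\end{equation}
Obstructions were found in \cite{KazdanWarner}, and sufficient conditions in terms of the critical points of $K$ were given in \cite{ChangYang}.

\emph{Symmetry} of $K$ is a classical source of solutions.
In \cite{Moser1973}, the equation was solved for every even $K$ that is positive somewhere, by minimising an energy among even functions.
Other symmetry groups are treated in \cite{Hong,Anderson}.
Such arguments produce a solution with a prescribed symmetry.
To deduce \emph{non-uniqueness} from them, one must also show that the solution lacks some symmetry of $K$.

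For the real spherical harmonic $K=Y_{3,2}$, whose symmetry group is the tetrahedral group $T_d$ of order $24$, the existence of a solution was predicted numerically in \cite{Cortes}.
In \cite{Platt}, existence, non-uniqueness and symmetry breaking were all proved with computer assistance.
That proof, the only one we know of, starts from approximate solutions of degrees $44$ and $72$ and certifies a fixed point argument using interval matrices with up to $2809$ rows.
In this article we prove the same theorem by hand.

\begin{theorem}[{\cite[Theorem 1.2]{Platt}}]\label{thm:main}
For $K=Y_{3,2}$, equation \eqref{eq:pde} has at least five distinct smooth solutions.
The stabiliser in $O(3)$ of one of them is $T_d$, and the stabilisers of the other four are subgroups of $T_d$ isomorphic to $S_3$.
\end{theorem}

The group $S_3$ fixes one of the four maximum points of $K$.
Minimising the energy among all $S_3$-invariant functions fails, because minimising sequences concentrate at that point.
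We therefore require in addition that, on the hemisphere on that side of a mirror plane of $K$, the function is no larger than its mirror image.
This prevents concentration, so a minimiser exists.
By the maximum principle, the minimiser still solves \eqref{eq:pde}.
Finally, one explicit test function shows that the minimiser is not $T_d$-invariant.

Minimising on a cone of monotone functions to regain compactness is an idea from \cite{SerraTilli} for supercritical Neumann problems, developed further in \cite{BNW}.
The argument by which we remove the constraint is an instance of the principle in \cite{Moameni}, and adding a linear term to make the nonlinearity order-preserving is a standard device, see e.g.\ \cite{Hofer}.
Symmetry breaking inside a cone was proved in \cite{BNW,BCNW,CowanMoameni}.
Our test function is a perturbation of a linear function, as in Hersch's eigenvalue estimate \cite{Hersch}.
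It is also well known that symmetry improves Moser's inequality \cite{Moser1973,Aubin,FangYang}, and the $T_d$-invariant solution alone is within reach of those methods.
Our contribution is the choice of cone, which yields the other four solutions.

Unlike the proof in \cite{Platt}, ours gives no numerical approximation of the solutions, and we do not claim that the two proofs find the same ones.

Section~\ref{sec:background} recalls the energy, the symmetries of $Y_{3,2}$, and Moser's inequality.
Section~\ref{sec:construction} contains the proof of Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

Integrals are taken with respect to the round measure of total mass $1$, and over all of $S^2$ unless indicated otherwise.
We write $H^1=H^1(S^2)$ and $g^*u=u\circ g$.
The letter $C$ denotes constants that depend at most on $K$.

\subsection{The Nirenberg Problem}

The energy of $u\in H^1$ is
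\[
J(u):=\int|\nabla u|^2+2\int u-\log\int Ke^{2u},
\]
with $J(u):=+\infty$ if $\int Ke^{2u}\le0$.
It is unchanged when a constant is added to $u$.
Write $V:=Ke^{2u}$.
If $\int V=1$, which holds for every solution of \eqref{eq:pde}, then Taylor expansion gives, for $\varphi\in H^1$,
\begin{equation}\label{eq:expansion}
J(u+t\varphi)=J(u)+2t\int\big(\nabla u\cdot\nabla\varphi+(1-V)\varphi\big)+t^2Q(\varphi,\varphi)+O(t^3),
\end{equation}
where
\[
Q(\varphi,\psi):=\int\nabla\varphi\cdot\nabla\psi-2\int V\varphi\psi+2\Big(\int V\varphi\Big)\Big(\int V\psi\Big).
\]
The integrability needed here is recorded in Section~\ref{sec:analysis}.

\subsection{Spherical Harmonics}

The function $Y_{3,2}$ is a non-zero multiple of $z(x^2-y^2)$.
In the orthonormal coordinates $x_1=(x+y)/\sqrt2$, $x_2=(x-y)/\sqrt2$, $x_3=\pm z$, with a suitable choice of sign, we therefore have
\[
K=\kappa\,x_1x_2x_3,\qquad \kappa>0.
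\]
Let $T_d$ be the group of signed permutations of $(x_1,x_2,x_3)$ with an even number of sign changes.
It preserves $K$.
The subgroup $S_3$ of unsigned permutations is the stabiliser in $T_d$ of the point $p:=(1,1,1)/\sqrt3$.
The following elementary facts are also used, in part, in \cite{Platt}.

\begin{proposition}\label{prop:groups}
Every solution $u$ of \eqref{eq:pde} satisfies $\Stab_{O(3)}(u)\subset T_d$.
The only subgroup of $T_d$ strictly containing $S_3$ is $T_d$.
\end{proposition}

\begin{proof}
By the inequality of arithmetic and geometric means, the maximum points of $K$ are $p$ and its three images under double sign changes.
They are the vertices of a regular tetrahedron, whose symmetry group is $T_d$.
If $g\in O(3)$ preserves $u$, then it preserves $K=e^{-2u}(1-\Delta u)$.
It thus permutes the vertices and lies in $T_d$.

A subgroup of $T_d$ strictly containing $S_3$ moves $p$.
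Since $S_3$ is transitive on the other three vertices, the subgroup is transitive on all four, so it has order $4\cdot6=24$.
\end{proof}

\subsection{Geometric Analysis}\label{sec:analysis}

We use Moser's inequality in the following form.

\begin{theorem}[\cite{Moser1971}]\label{thm:moser}
There is a constant $C$ such that, for all $w\in H^1$,
\[
\log\int e^{2w}\le\int|\nabla w|^2+2\int w+C.
\]
\end{theorem}

Applying it to multiples of $u$ shows that $e^{2u}$ is bounded in each $L^q$, $q<\infty$, when $u$ ranges over a bounded subset of $H^1$.
This has two standard consequences.
First, if $u_n\rightharpoonup u$ weakly in $H^1$, then $e^{2u_n}\to e^{2u}$ in $L^1$, by Rellich's theorem and the estimate $|e^{2a}-e^{2b}|\le2|a-b|(e^{2a}+e^{2b})$.
Second, weak solutions $u\in H^1$ of \eqref{eq:pde} are smooth, by elliptic regularity.

\section{Construction of the solutions}\label{sec:construction}

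Consider the reflection
\[
\sigma(x_1,x_2,x_3):=(-x_2,-x_1,x_3),\qquad\sigma\in T_d.
\]
Its mirror bounds the hemisphere $D:=\{x\in S^2:x_1+x_2>0\}$, which contains $p$.
For $G\in\{T_d,S_3\}$ define
\[
\cC_G:=\{u\in H^1:\ g^*u=u\text{ for all }g\in G,\ \text{ and }\ u\le\sigma^*u\text{ a.e.\ on }D\}.
\]
This is a closed convex cone containing all $T_d$-invariant functions in $H^1$, in particular the constants.
For $G=T_d$ the inequality is automatic.

We proceed in four steps.
The first two treat both groups at once and give a solution in each cone.
The third shows that the solution for $G=S_3$ is not $T_d$-invariant, and the fourth counts the solutions.

\subsection{Finding a minimiser}

\begin{proposition}\label{prop:minimiser}
The energy $J$ attains a finite minimum on $\cC_G$.
\end{proposition}

\begin{proof}
\textbf{Lower bound for $J$.}
Let $u\in\cC_G$ with $\int u=0$.
Let $O\subset D$ be the open octant $\{x_1,x_2,x_3>0\}$, and set $\Omega:=S^2\setminus(O\cup-O)$.
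This is a compact set that avoids $\pm p$ and contains $\sigma(O)$.
We have $K<0$ on $-O$, and $\int_Oe^{2u}\le\int_{\sigma(O)}e^{2u}$ by the definition of $\cC_G$.
Hence
\begin{equation}\label{eq:away}
\int Ke^{2u}\le2\max K\cdot\int_\Omega e^{2u}.
\end{equation}

Choose a stereographic coordinate $\zeta$ in which $p$ is $0$ and $-p$ is $\infty$, and let $\Phi:S^2\to S^2$ be the map $\zeta\mapsto\zeta^3$.
The cyclic permutations in $S_3$ act by $\zeta\mapsto e^{\pm2\pi i/3}\zeta$, so $u=w\circ\Phi$ for some function $w$.
Let $\rho$ be one third of the Jacobian of $\Phi$ with respect to the round metric.
It is smooth on $S^2$ and positive away from $\pm p$.
Away from these two points, $\Phi$ is a conformal three-sheeted covering, so
\[
\int|\nabla w|^2=\frac13\int|\nabla u|^2,\qquad
\int w=\int\rho u,\qquad
\int e^{2w}=\int\rho e^{2u}.
\]
Likewise $\int w^2=\int\rho u^2<\infty$, and so $w\in H^1$, since points are removable for $H^1$ in dimension two.
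As $\min_\Omega\rho>0$, inequality \eqref{eq:away} gives $\int Ke^{2u}\le C\int e^{2w}$.
If $J(u)<\infty$, then Theorem~\ref{thm:moser} for $w$, followed by the Poincar\'e and Young inequalities, yields
\[
\log\int Ke^{2u}\le\frac13\int|\nabla u|^2+2\int\rho u+C\le\frac12\int|\nabla u|^2+C.
\]
Thus
\begin{equation}\label{eq:coercive}
J(u)\ge\frac12\int|\nabla u|^2-C.
\end{equation}

\textbf{Passing to the limit.}
The function $K$ lies in $\cC_G$.
It is odd, so $\int Ke^{2K}=\int K\sinh(2K)>0$ and $J(K)<\infty$.
Take a minimising sequence $u_n\in\cC_G$ with $\int u_n=0$.
By \eqref{eq:coercive} it is bounded in $H^1$, so a subsequence converges weakly to some $u$.
This limit lies in $\cC_G$, because $\cC_G$ is closed and convex.
The integrals $\int Ke^{2u_n}\ge e^{-J(u_n)}$ are bounded away from $0$ and converge to $\int Ke^{2u}$.
By weak lower semicontinuity of $\int|\nabla u|^2$, the function $u$ is a minimiser.
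\end{proof}

\subsection{Removing the constraint}

\begin{proposition}\label{prop:solution}
Let $u$ minimise $J$ on $\cC_G$, with its additive constant chosen so that $\int Ke^{2u}=1$.
Then $u$ is a smooth solution of \eqref{eq:pde}.
\end{proposition}

\begin{proof}
Define
\[
W:=1+2|K|\sum_{g\in T_d}e^{2g^*u},\qquad f:=Wu+Ke^{2u}-1.
\]
Both functions lie in every $L^q$ with $q<\infty$.
The weight $W\ge1$ is $T_d$-invariant, so
\[
\langle\varphi,\psi\rangle:=\int(\nabla\varphi\cdot\nabla\psi+W\varphi\psi)
\]
is a $T_d$-invariant inner product on $H^1$.
It is equivalent to the usual one, because $H^1\subset L^4$.
Hence there is a unique $v\in H^1$ with
\begin{equation}\label{eq:v}
\langle v,\varphi\rangle=\int f\varphi\qquad\text{for all }\varphi\in H^1.
\end{equation}
It suffices to show $v=u$, since \eqref{eq:v} is then the weak form of \eqref{eq:pde}.

\textbf{The function $v$ lies in $\cC_G$.}
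As $f$ is $G$-invariant, so is $v$, by uniqueness.
For almost every $x\in D$ we have $a:=u(x)\le u(\sigma x)=:b$.
Since $K$ and $W$ are $\sigma$-invariant,
\[
f(\sigma x)-f(x)=W(x)(b-a)+K(x)(e^{2b}-e^{2a})\ge\big(W(x)-2|K(x)|e^{2b}\big)(b-a)\ge0.
\]
The function $h:=v-\sigma^*v$ is odd under $\sigma$, so its trace on $\partial D$ vanishes.
Therefore the function $\varphi$ equal to $\max(h,0)$ on $D$ and to $0$ elsewhere belongs to $H^1$.
By \eqref{eq:v} and its pullback under $\sigma$,
\[
\langle\varphi,\varphi\rangle=\langle h,\varphi\rangle=\int_D(f-\sigma^*f)\varphi\le0.
\]
So $\varphi=0$, that is, $v\le\sigma^*v$ on $D$.

\textbf{The function $v$ equals $u$.}
Now put $\varphi:=v-u$.
By convexity, $u+t\varphi\in\cC_G$ for $0\le t\le1$.
Minimality of $u$ and \eqref{eq:expansion} give
\[
0\le\int\big(\nabla u\cdot\nabla\varphi+(1-Ke^{2u})\varphi\big)
=\langle u,\varphi\rangle-\int f\varphi
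=\langle u-v,\varphi\rangle
=-\langle\varphi,\varphi\rangle.
\]
Hence $v=u$.
\end{proof}

\subsection{Instability of tetrahedral solutions}

\begin{proposition}\label{prop:unstable}
No $T_d$-invariant solution of \eqref{eq:pde} minimises $J$ on $\cC_{S_3}$.
\end{proposition}

\begin{proof}
Let $u$ be a $T_d$-invariant solution.
Then $V=Ke^{2u}$ is smooth and $T_d$-invariant, with $\int V=1$.
Set
\[
\ell:=-(x_1+x_2+x_3),\qquad\psi:=(V-1)\ell.
\]
Note that $\psi\not\equiv0$, because $V(-p)<0$ and $\ell(-p)\ne0$.

Each of the monomials $x_i$ and $x_ix_j$, $i\ne j$, is odd under some double sign change, so it integrates to zero against any $T_d$-invariant function.
As $\ell^2=1+2\sum_{i<j}x_ix_j$ on $S^2$, we get
\[
\int V\ell=0,\qquad\int(V-1)\ell^2=\int(V-1)=0.
\]
The first identity and $-\Delta\ell=2\ell$ show that $Q(\ell,\chi)=-2\int\psi\chi$ for all $\chi\in H^1$.
The second then gives $Q(\ell,\ell)=0$.
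So for small $s>0$ the function $\varphi:=\ell+s\psi$ satisfies
\[
Q(\varphi,\varphi)=-4s\int\psi^2+s^2Q(\psi,\psi)<0.
\]
Moreover, $\varphi$ is $S_3$-invariant, and for small $s$ we have
\[
\sigma^*\varphi-\varphi=2\big(1+s(V-1)\big)(x_1+x_2)\ge0\qquad\text{on }D.
\]
Fix such an $s$.
Then $u+t\varphi\in\cC_{S_3}$ for all $t\ge0$.
The linear term in \eqref{eq:expansion} vanishes because $u$ is a solution, so $J(u+t\varphi)<J(u)$ for small $t>0$.
\end{proof}

\subsection{Determining the symmetry groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:minimiser} and~\ref{prop:solution}, for each $G\in\{T_d,S_3\}$ there is a smooth solution $u_G$ that minimises $J$ on $\cC_G$.
By Proposition~\ref{prop:groups},
\[
G\subset\Stab_{O(3)}(u_G)\subset T_d.
\]
In particular, $u_{T_d}$ has stabiliser $T_d$.
The solution $u_{S_3}$ is not $T_d$-invariant by Proposition~\ref{prop:unstable}, so its stabiliser is exactly $S_3$, again by Proposition~\ref{prop:groups}.
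Its $T_d$-orbit therefore consists of $24/6=4$ distinct functions, whose stabilisers are conjugate to $S_3$.
They all solve \eqref{eq:pde}, since $K$ is $T_d$-invariant.
Together with $u_{T_d}$, these are the five solutions.
\end{proof}

\begin{remark}
The argument applies to every smooth $T_d$-invariant $K$ that is positive somewhere and negative at $-p$, provided stabilisers are taken in $T_d$.
Only Proposition~\ref{prop:minimiser} needs changes: take $O$ to be a small cap around $p$, and use a large multiple of $K$ as the function of finite energy.
\end{remark}

\end{document}
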